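\documentclass[11pt,letterpaper]{amsart}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmintro}{Theorem}
\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{definition}[prop]{Definition}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\MT}{\operatorname{MT}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
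\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{{\bar\partial}}

\title[Strong formality and moduli of stable curves]{Strong formality, moduli of stable curves and mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The moduli spaces of stable curves are rationally formal. We prove that only finitely many of them are strongly formal. The obstruction is $\zeta(3)$, and it is present already in genus zero, where all cohomology and homotopy groups are pure of Tate type. More generally, the torus bundles over the genus zero spaces generate exactly the category of mixed Tate motives over $\Z$.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology ring of a simply connected compact K\"ahler manifold determines its rational homotopy type \cite{DGMS}. It need not determine the way in which this homotopy type interacts with the complex structure. The manifolds for which it does are called strongly formal \cite{MS}, \cite{Ste}. By definition, their algebra of forms, with its bigrading and the two operators $\del$ and $\delbar$, can be joined to an algebra with zero differentials by maps which are bijective on Bott-Chern and Aeppli cohomology.

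Curves of genus at least two and certain blow-ups of $\PP^3$ are not strongly formal \cite{PSZ24}. Placini, Stelzig and Zoller asked in \cite{PSZ25} how restrictive the condition is and which geometrically interesting manifolds satisfy it. They proved it, in a form compatible with the rational structure, for smooth complete toric varieties and for compact homogeneous K\"ahler manifolds. Contr\`o has since shown that compact hyperk\"ahler manifolds are strongly formal \cite{Con}.

The moduli spaces $\Mb_{0,n}$ of stable rational curves share many features with toric and flag varieties. They are smooth and projective over $\Z$, and their cohomology is generated by divisors \cite{Keel}. They are rigid \cite{Hac}, so there is no parameter like the cross ratio which causes the failure for the blow-ups in \cite{PSZ24}. Moreover, a theorem of Dotsenko \cite{Dot} implies that each of their rational homotopy groups is pure of Tate type (see Section \ref{sec: homotopy groups}). Nevertheless, we show:

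\begin{thmintro}\label{thm A}
The moduli space $\Mb_{g,n}$ is not strongly formal if $n\geq 14$ or $g\geq 2^{18}$. In particular, only finitely many moduli spaces of stable curves are strongly formal.
\end{thmintro}

For $g>0$ we regard $\Mb_{g,n}$ as an orbifold. We do not claim that the bounds are optimal. In genus zero, strong formality holds for $n\leq 5$, since it holds for $\PP^1$ and for simply connected surfaces \cite{Ste}. We do not decide the cases $6\leq n\leq 13$.

Our invariants come from torus bundles $P\to Y$, that is, from fibre products of finitely many algebraic line bundles with their zero sections removed. Such a $P$ is the homotopy fibre of a map $Y\to K(\Z^m,2)$, so its cohomology is determined by the homotopy type of $Y$ and the Chern classes. We say that a rational mixed Hodge structure \emph{occurs over $Y$} if it is a subquotient of a finite direct sum of Tate twists of cohomology groups of torus bundles over $Y$. If $Y$ is strongly formal, everything that occurs over $Y$ splits over $\R$. Theorem \ref{thm A} is proved by finding a mixed Hodge structure with period $\zeta(3)$ that occurs over $\Mb_{0,14}$. This is the first case of a complete description:

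\begin{thmintro}\label{thm B}
A rational mixed Hodge structure occurs over some $\Mb_{0,n}$ if and only if it is the realization of a mixed Tate motive over $\Z$. In that case it occurs over $\Mb_{g,n}$ for all but finitely many $(g,n)$.
\end{thmintro}

So all multiple zeta values are encoded in the simply connected projective manifolds $\Mb_{0,n}$. Theorem \ref{thm B} also has a consequence which does not mention Hodge theory. Following Sullivan \cite{Sul}, the absolute Galois group of $\Q$ acts by homotopy equivalences on the $\ell$-completion of every variety defined over $\Q$.

\begin{thmintro}\label{thm C}
Let $\ell$ be a prime. If $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$ acts trivially, up to homotopy, on the $\ell$-completion of every $\Mb_{0,n}$, then it acts trivially on the pro-$\ell$ fundamental group of $\PP^1\setminus\{0,1,\infty\}$ at the tangential base point $\overrightarrow{01}$.
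\end{thmintro}

In contrast, the action on the cohomology of $\Mb_{0,n}$ factors through the cyclotomic character.

Non-split mixed Hodge structures in the homotopy theory of simply connected projective manifolds were first found by Carlson, Clemens and Morgan \cite{CCM}. Stelzig observed that strong formality rules out such phenomena over $\R$ \cite{Ste}, and Magalh\~aes developed the corresponding obstruction theory \cite{Mag1}, \cite{Mag2}. Our criterion in terms of torus bundles is an instance of this principle, and we prove it directly. That $\Mb_{0,n}$ \emph{together with its boundary divisors} gives rise to multiple zeta motives is due to Goncharov and Manin \cite{GM}. Similarly, a non-trivial action of the Grothendieck-Teichm\"uller group on the \emph{operad} formed by these spaces was constructed in \cite{BHR}. The point of the theorems above is that the individual spaces suffice. Theorems \ref{thm B} and \ref{thm C} rely on Brown's theorem \cite{Bro12}, while Theorem \ref{thm A} does not.

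The main step of the proofs is a way to recover boundary conditions from line bundles. Over a boundary divisor $D$, the fibre of the universal curve breaks into two pieces. The line bundle of one piece defines a $\C^*$-bundle. After a base change, the direct image of this bundle contains two direct summands, which compute the cohomology relative to $D$ and the cohomology of the complement of $D$. Each additional marked point therefore lets us impose one boundary condition of either kind.

\section{Strong formality and torus bundles}

\subsection{Conventions}

A projective orbifold is a connected smooth proper Deligne-Mumford stack over $\C$ with projective coarse space. Orbifolds that are not manifolds are needed only for the statements in positive genus. Cohomology has rational coefficients unless stated otherwise, and carries Deligne's mixed Hodge structure \cite{Del}. A mixed Hodge structure $V$ is \emph{split over $\R$} if $V_\R$ is a direct sum of pure real Hodge structures. Equivalently,
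\[
V_\C=\sum_{a,b}F^a\cap \bar F^b\cap W_{a+b}.
\]
This property passes to subquotients, direct sums and Tate twists. We call $V$ mixed Tate if $\Gr^WV$ is a sum of Hodge structures $\Q(p)$.

A cbba is a commutative bigraded algebra with anticommuting differentials $\del,\delbar$ of bidegrees $(1,0)$ and $(0,1)$. The main example is the algebra $A(Y)$ of smooth complex forms on $Y$. A map of cbba's is a pluripotential quasi-isomorphism if it induces isomorphisms on
\[
H_{BC}=\frac{\ker\del\cap\ker\delbar}{\operatorname{im}\del\delbar}\qquad\text{and}\qquad H_A=\frac{\ker\del\delbar}{\operatorname{im}\del+\operatorname{im}\delbar}.
\]
If $Y$ is strongly formal, a chain of such maps joins $A(Y)$ to a cbba with zero differentials. We will not need these maps to be real. By \cite[Thm.~C]{Ste}, a pluripotential quasi-isomorphism is sent to an isomorphism by every linear functor on bicomplexes that vanishes on direct sums of squares. In particular, it is a quasi-isomorphism on the total complex and on the subcomplexes $F^pA=A^{\geq p,\bullet}$ and $\bar F^qA=A^{\bullet,\geq q}$.

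\subsection{An obstruction to strong formality}

\begin{prop}\label{prop: criterion}
If a projective orbifold $Y$ is strongly formal, then every mixed Hodge structure that occurs over $Y$ is split over $\R$.
\end{prop}

\begin{proof}
For a cbba $A$ and closed elements $\omega_1,\dots,\omega_m\in A^{1,1}$, consider the Koszul complex
\[
K(A,\omega)=A\otimes\Lambda(\eta_1,\dots,\eta_m),\qquad |\eta_i|=1,\quad d\eta_i=\omega_i.
\]
It has two decreasing filtrations $F,\bar F$ and an increasing filtration $W'$ by subcomplexes, defined by placing $A^{p,q}\eta_I$ in $F^{p+|I|}$, $\bar F^{q+|I|}$ and $W'_{|I|}$. We use the same letters for the induced filtrations on cohomology. Call $(A,\omega)$ \emph{split} if for every $k$
\[
H^k(K(A,\omega))=\sum_{a,b}F^a\cap\bar F^b\cap W'_{a+b-k}.
\]
We make three observations.

First, let $f\colon A\to A'$ be a pluripotential quasi-isomorphism. Filtering by $|I|$ shows that $K(A,\omega)\to K(A',f\omega)$ is a quasi-isomorphism, and that it is one on each $F^a$, each $\bar F^b$ and each $W'_j$. So $(A,\omega)$ is split if and only if $(A',f\omega)$ is.

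Second, let $\omega_i'=\omega_i+\delbar\del\varphi_i$ with $\varphi_i\in A^{0,0}$. The substitutions $\eta_i\mapsto\eta_i+\del\varphi_i$ and $\eta_i\mapsto\eta_i-\delbar\varphi_i$ are isomorphisms $K(A,\omega')\to K(A,\omega)$. The former identifies the filtrations $F$ and $W'$, and the latter identifies the filtrations $\bar F$. They are homotopic through $\eta_i\mapsto\eta_i+\del\varphi_i-d(t\varphi_i)$, so they agree in cohomology. Hence being split depends only on the Bott-Chern classes of the $\omega_i$.

Third, suppose that $A$ has zero differentials. Then the Koszul differential preserves the bigrading $(a,b)=(p+|I|,q+|I|)$, and in total degree $k$ one has $|I|=a+b-k$. So $(A,\omega)$ is split.

Transporting Bott-Chern classes along a chain of pluripotential quasi-isomorphisms, we conclude that $(A(Y),\omega)$ is split for every $\omega$.

Now let $P=L_1^\times\times_Y\dots\times_YL_m^\times$. Choose Hermitian metrics on the $L_i$, and let $u_i\colon P\to\R$ be the logarithm of the squared norm of the $i$-th component. Then $\delbar\del u_i$ is the pullback of a closed $(1,1)$-form $\omega_i$ on $Y$. Both $\eta_i\mapsto\del u_i$ and $\eta_i\mapsto-\delbar u_i$ define maps $K(A(Y),\omega)\to A(P)$. They are quasi-isomorphisms by the Gysin sequence, and they are homotopic as above.

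Compactify $P$ by the fibre product of the bundles $\PP(L_i\oplus\mathcal O)$. The boundary has normal crossings, and $\del u_i$ is a $(1,0)$-form with logarithmic poles. Therefore the first map sends $F^a$ to $F^aH^k(P;\C)$ and $W'_j$ to $W_{k+j}H^k(P;\C)$. By conjugation, the second map sends $\bar F^b$ to $\bar F^bH^k(P;\C)$. Hence $H^k(P)$ is split over $\R$.
\end{proof}

\begin{lem}\label{lem: domination}
Let $f\colon Y'\to Y$ be a surjective morphism of projective orbifolds. Everything that occurs over $Y$ also occurs over $Y'$.
\end{lem}

\begin{proof}
Let $h$ be an ample class on $Y'$ and $e=\dim Y'-\dim Y$. For a torus bundle $P\to Y$, the map $\tilde f\colon f^*P\to P$ is proper, and $\alpha\mapsto\tilde f_*(h^e\cdot \tilde f^*\alpha)$ is a non-zero multiple of the identity of $H^*(P)$. So $\tilde f^*$ is injective.
\end{proof}

\section{Proof of Theorem \ref{thm A}}

We start with a computation on a single surface. We then map the universal curve to this surface, which gives the general statement Theorem \ref{thm: key}. The case of genus zero follows from one explicit integral, and the case of higher genus is deduced from it.

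\subsection{A local model}

Let $S$ be the blow-up of $\Af^1\times\PP^1$ in the point $(0,0)$. Denote by $\rho\colon S\to\Af^1$ the projection and by $E$ the exceptional curve. Let $R\to S$ be the $\C^*$-bundle of $\mathcal O(E)$ and $q\colon R\to\Af^1$ the composite. Write $\iota\colon\{0\}\to\Af^1$ and $j\colon \Af^1\setminus\{0\}\to\Af^1$ for the inclusions. We work in Saito's derived categories of mixed Hodge modules \cite{Sai}, and all functors are derived.

\begin{lem}\label{lem: local}
There is an isomorphism
\[
q_*\Q\;\cong\;\Q\;\oplus\; j_!\Q(-1)[-1]\;\oplus\; j_*\Q(-1)[-2]\;\oplus\;\Q(-2)[-3].
\]
\end{lem}

\begin{proof}
Let $S_0=\rho^{-1}(0)$, a union of two lines, and let $H=\Af^1\times\{\infty\}\subset S$. The unit and the Gysin maps of $E$ and $H$ give a morphism
\begin{equation}\label{eq: decomposition}
\Q\;\oplus\;\iota_*\Q(-1)[-2]\;\oplus\;\Q(-1)[-2]\longrightarrow\rho_*\Q.
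\end{equation}
It is an isomorphism on stalks. Indeed, $H$ has degree one on the smooth fibres, and $E$ and $H$ have degrees $(-1,1)$ and $(0,1)$ on the two components of $S_0$.

The complex $q_*\Q$ is the cone of the morphism $e\colon\rho_*\Q(-1)[-2]\to\rho_*\Q$ given by $c_1(\mathcal O(E))$. We determine $e$ on the three summands of its source. The odd cohomology of $S$ vanishes, and so does $H^3_{S_0}(S)\cong H_1(S_0)$. Since mixed Hodge structures have no $\operatorname{Ext}^{\geq2}$, the natural maps
\begin{align*}
\Hom(\Q(-p)[-2p],\rho_*\Q)&\longrightarrow H^{2p}(S),\\
\Hom(\iota_*\Q(-2)[-4],\rho_*\Q)&\longrightarrow H^4_{S_0}(S)\cong H_0(S_0)=\Q
\end{align*}
are injective. So it suffices to compute in cohomology.

On the first summand, $e$ has class $[E]$. It is therefore the restriction $\Q(-1)[-2]\to\iota_*\Q(-1)[-2]$ into the second summand of \eqref{eq: decomposition}. On the second summand, $e$ has class $E\cdot E=-1$. As $S_0\cdot H=1$, it is minus the Gysin map $\iota_*\Q(-2)[-4]\to\Q(-1)[-2]$ into the third summand of \eqref{eq: decomposition}. On the third summand, $e$ vanishes because $H^4(S)=0$.

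The cone of $\Q\to\iota_*\Q$ is $j_!\Q[1]$, and the cone of $\iota_*\Q(-1)[-2]\to\Q$ is $j_*\Q$. The claim follows.
\end{proof}

Let $T$ be a smooth variety with regular functions $f_1,\dots,f_m$. Assume that their divisors $D_1,\dots,D_m$ are smooth and that $D_1+\dots+D_m$ is a reduced normal crossing divisor. The $D_a$ need not be connected. Using $f=(f_1,\dots,f_m)\colon T\to\Af^m$, we form
\[
S_f=T\times_{\Af^m}S^m,\qquad R_f=T\times_{\Af^m}R^m.
\]
The functions $f_a$ that vanish at a given point are part of a coordinate system there, and $\rho$ is smooth away from $0$. Hence $S_f$ is smooth, and $R_f\to S_f$ is a torus bundle. Fix $0\leq s\leq m$ and put
\[
D_*=D_1\cup\dots\cup D_s,\qquad D_!=D_{s+1}\cup\dots\cup D_m.
\]
We abbreviate $H^k(T\setminus D_*,D_!\setminus D_*)$ to $H^k(T\setminus D_*,D_!)$.

\begin{prop}\label{prop: summand}
The mixed Hodge structure $H^k(T\setminus D_*,D_!)(-m)$ is a direct summand of $H^{k+m+s}(R_f)$.
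\end{prop}

\begin{proof}
As a topological space over $\Af^1$, the variety $R$ is the product of $\R$ with a space that is proper over $\Af^1$. So base change and the K\"unneth formula hold for $q_*$, and the direct image of $\Q$ under $R_f\to T$ is $\bigotimes_af_a^*q_*\Q$.

Let $j_a$ be the inclusion of $T\setminus D_a$. We have $f_a^*j_!\Q=j_{a!}\Q$. We also have $f_a^*j_*\Q=j_{a*}\Q$, because $f_a$ is smooth near $D_a$. By Lemma \ref{lem: local}, the direct image has the summand $\mathcal F(-m)[-m-s]$, where
\[
\mathcal F=\bigotimes_{a\leq s}j_{a*}\Q\;\otimes\;\bigotimes_{a>s}j_{a!}\Q.
\]
Let $\kappa$ be the inclusion of $T\setminus D_*$. Then $\kappa^*\mathcal F$ is the constant sheaf on the complement of $D_!$, extended by zero. The adjunction map $\mathcal F\to\kappa_*\kappa^*\mathcal F$ is an isomorphism, as one sees from the K\"unneth formula on a polydisc in which the $D_a$ are coordinate hyperplanes. Hence $H^k(T,\mathcal F)=H^k(T\setminus D_*,D_!)$.
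\end{proof}

\begin{rem}
This splitting is analogous to Hochster's decomposition of the cohomology of a moment-angle complex, see \cite{BP}.
\end{rem}

\subsection{Contractions of the universal curve}

Let $N$ be a set with $n\geq4$ elements and $X=\Mb_{0,N}$. We recall some facts from \cite{Keel}. The boundary of $X$ is a normal crossing divisor. Its components $D_K=D_{N\setminus K}$ are smooth and are indexed by the subsets $K\subset N$ with $2\leq|K|\leq n-2$. They generate the free abelian group $\Pic X$. Two components $D_K$ and $D_{K'}$ meet if and only if one of $K,N\setminus K$ is contained in one of $K',N\setminus K'$.

For distinct $i,j\in N$, let $\cS_{ij}$ be the set of all subsets of $N$ that contain $i$ but not $j$. If $K,K'\in\cS_{ij}$, then $D_K$ and $D_{K'}$ can meet only if $K\subset K'$ or $K'\subset K$.

\begin{definition}
An antichain divisor on $X$ is a sum $\sum_{K\in\cK}D_K$ of boundary components, where $\cK\subset\cS_{ij}$ for some $i,j$ and no member of $\cK$ contains another.
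\end{definition}

Antichain divisors are smooth, and every single boundary component is one. From now on, $T\to X$ denotes the torus bundle associated with a basis of $\Pic X$. Every line bundle on $X$ becomes trivial on $T$. We denote divisors and their pullbacks to torus bundles by the same letter.

\begin{lem}\label{lem: contraction}
Let $\pi\colon C=\Mb_{0,N\cup\{*\}}\to X$ be the universal curve. Let $D$ be an antichain divisor and $f$ a regular function on $T$ with divisor $D$. Then there is a birational morphism $C\times_XT\to T\times_{\Af^1}S$ over $T$.
\end{lem}

\begin{proof}
Write $D=\sum_{K\in\cK}D_K$ with $\cK\subset\cS=\cS_{ij}$. For $K\in\cS$, let $D'_K$ and $D''_K$ be the boundary components of $C$ indexed by $K\cup\{*\}$ and by $K$. The first is defined for $K\neq N\setminus\{j\}$, the second for $K\neq\{i\}$. When both are defined, $\pi^*D_K=D'_K+D''_K$.

Let $\cU\subset\cS$ be closed under passing to larger members of $\cS$, with $N\setminus\{j\}\in\cU$ and $\{i\}\notin\cU$. Put
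\[
Z_0(\cU)=\sum_{K\in\cS\setminus\cU}D'_K,\qquad Z_\infty(\cU)=\sum_{K\in\cU}D''_K.
\]
These two divisors are disjoint. Indeed, if $D'_K$ meets $D''_{K'}$, then $K'\subset K$, so $K'\in\cU$ implies $K\in\cU$.

Next we show that $Z_0(\cU)-Z_\infty(\cU)$ is principal on $C\times_XT$. Choose $l\in N\setminus\{i,j\}$ and let $\cU_l=\{K\in\cS\mid l\in K\}$. Then $Z_0(\cU_l)$ and $Z_\infty(\cU_l)$ are two fibres of the forgetful map $C\to\Mb_{0,\{i,j,l,*\}}\cong\PP^1$, so they are linearly equivalent. Passing from $\cU_l$ to $\cU$ changes $Z_0-Z_\infty$ by a sum of terms $\pm\pi^*D_K$, and these are principal on $C\times_XT$.

Now let $\cU$ consist of the members of $\cS$ that contain a member of $\cK$. Since $\cK$ is the set of minimal elements of $\cU$, the above also applies to $\cU'=\cU\setminus\cK$. Choose a rational function $z$ on $C\times_XT$ with
\[
\operatorname{div}z=Z_0(\cU')-Z_\infty(\cU').\qquad\text{Then}\qquad\operatorname{div}(z/f)=Z_0(\cU)-Z_\infty(\cU).
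\]
For both functions the zeros are disjoint from the poles, so both are morphisms to $\PP^1$. The surface $S$ is the closure in $\Af^1\times\PP^1\times\PP^1$ of the graph of $(t,z)\mapsto z/t$. Hence $(f,z,z/f)$ is a morphism to $S$ over $\Af^1$. On a general fibre of $\pi$, the function $z$ has a single simple zero, at the marked point $i$. So the induced morphism to $T\times_{\Af^1}S$ is birational.
\end{proof}

\begin{thm}\label{thm: key}
Let $D_1,\dots,D_m$ be antichain divisors on $\Mb_{0,n}$, no two of which have a common component. Let $D_*$ be the union of some of them and $D_!$ the union of the others. Then $H^k(T\setminus D_*,D_!)$ occurs over $\Mb_{0,n+m}$ for every $k$.
\end{thm}

\begin{proof}
Choose equations $f_a$ for the $D_a$ on $T$. Let $Y=\Mb_{0,N\cup\{*_1,\dots,*_m\}}$ and $Y_T=Y\times_XT$. There are $m$ forgetful maps $Y\to C$, each of which keeps one of the new points. Composing them with the morphisms from Lemma \ref{lem: contraction}, we get a morphism $Y_T\to S_f$ over $T$. It is proper, and it is birational because the $m$ new points vary independently on a general curve.

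Let $P\to Y_T$ be the pullback of $R_f\to S_f$. Since $\Pic Y\to\Pic Y_T$ is surjective, $P$ is a torus bundle over $Y$. The map $P\to R_f$ is a proper birational morphism of smooth varieties, so $H^*(R_f)\to H^*(P)$ is injective. Now apply Proposition \ref{prop: summand}.
\end{proof}

\subsection{Genus zero}

\begin{prop}\label{prop: zeta3}
A mixed Hodge structure that is not split over $\R$ occurs over $\Mb_{0,14}$.
\end{prop}

\begin{proof}
Let $X=\Mb_{0,6}$. A hexagon with vertex set $\{1,\dots,6\}$ determines nine boundary components, namely the $D_K$ for which $K$ consists of consecutive vertices. Their sum is a sum of four antichain divisors. For the hexagon $(1,2,3,4,5,6)$ one can take
\[
D_{12}+D_{23},\qquad D_{34}+D_{45},\qquad D_{56}+D_{61},\qquad D_{123}+D_{234}+D_{345},
\]
with $(i,j)=(2,4),(4,6),(6,2),(3,6)$ respectively. Let $D_!$ be the union of the nine components of this hexagon. Let $D_*$ be the corresponding union for the hexagon $(6,2,4,1,5,3)$, so that its components are indexed by
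\[
26,\quad 24,\quad 14,\quad 15,\quad 35,\quad 36,\quad 246,\quad 124,\quad 145.
\]
This pair of hexagons appears in \cite{Bro16}. The divisors $D_*$ and $D_!$ have no common component. By Theorem \ref{thm: key} with $m=8$, the group $V'=H^3(T\setminus D_*,D_!)$ occurs over $\Mb_{0,14}$. We show that it is not split over $\R$.

Normalize the six points to $(0,t_1,t_2,t_3,1,\infty)$ and consider the cell form \cite{BCS} of the second hexagon,
\[
\omega=\frac{dt_1\wedge dt_2\wedge dt_3}{(t_3-t_1)\,t_3\,(1-t_2)}.
\]
Its order along $D_K$ is $|K|-2-e(K)$, where $e(K)$ is the number of edges of the second hexagon with both ends in $K$. So $\omega$ has simple poles along $D_*$ and no other poles. It restricts to zero on $D_!$ for degree reasons. Thus $(2\pi i)^{-3}\omega$ defines a class
\[
v\in F^3V_\C,\qquad V=H^3(X\setminus D_*,D_!).
\]
All intersections of boundary components are products of spaces $\Mb_{0,r}$, so $V$ is mixed Tate. Its weights are at most $6$. Since $H^2(D_!\setminus D_*)$ has weights at most $4$, the space $\Gr^W_6V$ injects into $\Gr^W_6H^3(X\setminus D_*)$, where classes are detected by their residues at the triple points of $D_*$. The residues of $\omega$ are rational, because $\omega$ and these points are defined over $\Q$. Hence $v-\bar v\in W_5V_\C$.

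Suppose that $V'$ is split over $\R$. Then the image $V''$ of $V\to V'$ is mixed Tate and split over $\R$. In $V''_\C$ we therefore have $F^3=\bar F^3$ and $F^3\cap W_5=0$. It follows that the image $v'$ of $v$ is a real class.

Let $\Delta\subset X(\R)$ be the closure of the cell $0<t_1<t_2<t_3<1$. It is an associahedron, its boundary lies in $D_!$, and it meets no other boundary component \cite{GM}. As $\Delta$ is contractible, it lifts to $T$. The lift defines a class in $H_3(T\setminus D_*,D_!;\Z)$, on which $v'$ takes the value $(2\pi i)^{-3}\int_\Delta\omega$. Integrating over $t_1$, $t_2$ and $t_3$ in this order gives
\[
\int_\Delta\omega=\sum_{k,l\geq1}\frac{1}{kl(k+l)}=2\zeta(3).
\]
So this value is not real, a contradiction.
\end{proof}

\subsection{Higher genus}

We use the standard facts on gluing maps from \cite[Ch.~XII, XIII]{ACG}. They are finite, representable and unramified. Their normal bundle is the sum, over the new nodes, of the tensor products of the two tangent lines at the node.

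\begin{lem}\label{lem: transfer}
Let $r\geq4$. Everything that occurs over $X=\Mb_{0,r}$ also occurs over the following spaces $Y$:
\begin{enumerate}
\item $Y=\Mb_{g,r}$ for any $g\geq1$.
\item $Y=\Mb_{g}$, if $g=g_1+\dots+g_r$ with integers $g_i\geq 2$ such that the sums $g_K=\sum_{i\in K}g_i$ over all subsets $K$ are pairwise distinct, and $g_K>\max_ig_i$ whenever $|K|\geq2$.
\end{enumerate}
\end{lem}

\begin{proof}
In each case we give a gluing map $\xi\colon X\times F\to Y$ of some codimension $c$, a projective manifold $G$ of dimension $c$ and a morphism $G\to F$, with the following properties.
\begin{itemize}
\item[(a)] For every line bundle on $X$, its pullback to $X\times F$ is also a pullback from $Y$.
\item[(b)] The map $\xi$ is a closed embedding over a neighbourhood of the image of $X\times G$.
\item[(c)] The top Chern class of the normal bundle of $\xi$ has degree $d\neq0$ on $\{x\}\times G$.
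\end{itemize}
This suffices. Given a torus bundle $P\to X$, property (a) provides a torus bundle $Q\to Y$ with $\xi^*Q\cong P\times F$. Consider the composite of pullback, Gysin map, restriction and integration over $G$,
\[
H^k(P)\to H^k(P\times F)\to H^{k+2c}(Q)(c)\to H^{k+2c}(P\times G)(c)\to H^k(P).
\]
By (b), (c) and the self-intersection formula, it is multiplication by $d$. So $H^k(P)$ embeds in $H^{k+2c}(Q)(c)$.

In case (1), let $F=\Mb_{g,2}$, and let $\xi$ glue the last marked points of the two factors. This is a closed embedding of codimension one. Every boundary component of $X$ is of the form $D_K$ with $K\subsetneq\{1,\dots,r-1\}$. The divisor $D_K\times F$ is the pullback of the divisor of curves with a rational tail marked by $K$, which gives (a). Let $G$ be a smooth curve of genus $g$, mapped to $F$ by fixing the first marked point and moving the second. Then $d=1-2g$.

In case (2), let $F=\prod_i\Mb_{g_i,1}$, and let $\xi$ attach the $i$-th curve at the $i$-th marked point. Let $2\leq|K|\leq r-2$. On a curve in the image of $\xi$, a separating node either is a node of the central rational curve, or has a side of genus at most $\max_ig_i$. By our assumptions, the divisor of curves with a node separating the genera $g_K$ and $g-g_K$ therefore pulls back to $D_K\times F$. This gives (a). Let $G=\prod_iC_i$, where $C_i$ is a fixed smooth curve of genus $g_i$ on which the marked point moves. Then $d=\prod_i(2-2g_i)$. A curve in the image of $X\times G$ has, for each $i$, exactly one node with a side of genus $g_i$. So the fibre of $\xi$ over it is a single reduced point, which gives (b).
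\end{proof}

\begin{lem}\label{lem: genera}
The integers $g_i$ in Lemma \ref{lem: transfer}(2) exist for all sufficiently large $g$. For $r=14$ they exist for all $g\geq2^{18}$.
\end{lem}

\begin{proof}
Write $g=rM+2^r-1+s$ with $0\leq s<r$. Put $g_i=M+2^{i-1}$ for $i<r$ and $g_r=M+2^{r-1}+s$. The numbers $g_i-M$ have pairwise distinct subset sums, all of which are less than $2^r+r$. So both conditions hold as soon as $M\geq2^r+r$. For $r=14$ and $g\geq2^{18}$ we have $M>17000>2^{14}+14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
By Lemmas \ref{lem: transfer} and \ref{lem: genera}, the mixed Hodge structure of Proposition \ref{prop: zeta3} occurs over $\Mb_{g,14}$ for every $g$, and over $\Mb_g$ for $g\geq 2^{18}$. By Lemma \ref{lem: domination}, it still occurs after adding marked points. The theorem follows from Proposition \ref{prop: criterion}.
\end{proof}

\begin{rem}
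By Lemma \ref{lem: domination}, no projective orbifold that surjects onto $\Mb_{0,14}$ is strongly formal. For $n\geq14$ this applies to the Fulton-MacPherson space $\PP^1[n]$ and to the spaces of stable maps $\Mb_{0,n}(\PP^r,d)$.
\end{rem}

\section{Proof of Theorem \ref{thm B}}

Let $U=\PP^1\setminus\{0,1,\infty\}$. By Brown's theorem, the fundamental group of $U$ at a tangential base point generates the mixed Tate motives over $\Z$. We first show that the class functions on this group already suffice. They do not depend on a base point, and this allows us to apply Theorem \ref{thm: key} to them.

\subsection{Mixed Tate motives and class functions}\label{sec: MT}

We use the following results about the Tannakian categories $\MT(\Z)\subset\MT(\Q)$ of mixed Tate motives.
\begin{enumerate}
\item The Hodge realization on $\MT(\Q)$ is fully faithful, and its essential image is closed under subquotients \cite[Prop.~2.14]{DG}. An object of $\MT(\Q)$ lies in $\MT(\Z)$ if, for every prime $p$, its $\ell$-adic realization is unramified at $p$ for some $\ell\neq p$ \cite[Prop.~1.8]{DG}.
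\item For the de Rham fibre functor, the Tannaka group of $\MT(\Z)$ is $\Gm\ltimes\mathcal G$. The group $\mathcal G$ is prounipotent, and its Lie algebra is graded in degrees $\geq3$ \cite[\S2]{DG}.
\item The unipotent fundamental groupoid of $U$, with rational or tangential base points, is motivic. The completed group algebra at $\overrightarrow{01}$ is a pro-object of $\MT(\Z)$ with de Rham realization $\Q\langle\!\langle x,y\rangle\!\rangle$. A homogeneous element of degree $d$ in $\operatorname{Lie}\mathcal G$ acts on it by a derivation
\[
x\mapsto0,\qquad y\mapsto[y,f],
\]
where $f$ is a Lie polynomial of degree $d$ \cite[\S\S3--5]{DG}.
\item This action of $\operatorname{Lie}\mathcal G$ is faithful \cite{Bro12}.
\end{enumerate}

For a base point $b$, let $I$ be the augmentation ideal of $\Q[\pi_1(U,b)]$. Let
\[
\cC_k\subset(I/I^{k+1})^\vee
\]
be the space of functionals that are invariant under conjugation. Equivalently, these are the functionals that vanish on all commutators $\gamma\delta-\delta\gamma$, so $\cC_k$ is a mixed Hodge substructure. Conjugation by a path identifies the spaces $\cC_k$ at two base points. This identification is independent of the path, and it respects the mixed Hodge structures because composition and inversion of paths do. Taking $b=\overrightarrow{01}$, we see that $\cC_k$ is an object of $\MT(\Z)$. Its de Rham realization is dual to the space of cyclic words in $x,y$ of length between $1$ and $k$.

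\begin{lem}\label{lem: generate}
The objects $\cC_k$ generate the Tannakian category $\MT(\Z)$.
\end{lem}

\begin{proof}
We show that $\Gm\ltimes\mathcal G$ acts faithfully on $\bigcup_k\cC_k$. Since $\cC_1=\Q(-1)^2$, the kernel lies in $\mathcal G$. It is normal, so its Lie algebra is graded. By (3) and (4), it is enough to show the following. Let $\theta$ be a derivation with $\theta(x)=0$ and $\theta(y)=w=[y,f]\neq0$, where $f$ is a Lie polynomial of degree $d\geq3$. Then $\theta$ acts non-trivially on cyclic words.

Every monomial of $f$ contains $y$. So we can write $w=\sum c_{p,v,q}\,x^pvx^q$, where each word $v$ begins and ends with $y$ and contains $y$ at least twice. Choose $L>d+1$ and $M>L+d+1$. As a combination of cyclic words,
\[
\theta(x^Myx^Ly)=\sum c_{p,v,q}\,x^{M+p}\,v\,x^{L+q}\,y\;+\;\sum c_{p,v,q}\,x^{M+q}\,y\,x^{L+p}\,v.
\]
In each term, the two displayed powers of $x$ are the longest and the second longest run of the letter $x$. The word that follows the longest run and precedes the second longest is $v$ in the first sum and $y$ in the second. As $v\neq y$, no cyclic word appears in both sums. Within the first sum, the cyclic word determines $(p,v,q)$. So nothing cancels.
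\end{proof}

\subsection{Class functions occur in genus zero}

\begin{prop}\label{prop: class functions}
For every $k\geq2$, the mixed Hodge structure $\cC_k$ occurs over some $\Mb_{0,n}$.
\end{prop}

\begin{proof}
Let $t_i$, $i\in\Z/(k+1)$, be the coordinates of $U^{k+1}$, and let $\Lambda=\bigcup_i\{t_i=t_{i+1}\}$. Fix a rational point $b\in U$, and let $(U^k,\Lambda_b)$ be the fibre of $(U^{k+1},\Lambda)$ over $t_0=b$. A loop $\gamma$ at $b$ defines a map
\[
\sigma_\gamma\colon\Delta^k=\{0\leq s_1\leq\dots\leq s_k\leq1\}\longrightarrow U^{k+1},\qquad s\mapsto(b,\gamma(s_1),\dots,\gamma(s_k)),
\]
which sends $\del\Delta^k$ to $\Lambda_b$. By a theorem of Beilinson, $\gamma-1\mapsto[\sigma_\gamma]$ induces an isomorphism of mixed Hodge structures $I/I^{k+1}\cong H_k(U^k,\Lambda_b)$, see \cite[Prop.~3.4]{DG}.

Isotopies of $U$ act diagonally on $(U^{k+1},\Lambda)$. They show that $t_0$ is a locally trivial fibration of pairs, and that the monodromy along a loop acts on $I/I^{k+1}$ by conjugation with that loop. Since $U$ is homotopy equivalent to a graph, restriction to the fibre maps onto the monodromy invariants. We obtain a surjection of mixed H\"odge structures
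\[
\varrho\colon V=H^k(U^{k+1},\Lambda)\longrightarrow\cC_k.
\]

Let $X$ be the space of stable rational curves marked by $0,1,\infty,t_0,\dots,t_k$. The forgetful maps define a birational morphism $\beta\colon X\to(\PP^1)^{k+1}$. Let $D_*$ be the complement of $\beta^{-1}(U^{k+1})$, which is a union of boundary components. Let $D_!$ be the union of the $D_K$ for which $K\subset\{t_0,\dots,t_k\}$ contains some pair $\{t_i,t_{i+1}\}$. Then $D_*$ and $D_!$ have no common component, and $\beta^{-1}(\Lambda)=D_!\setminus D_*$. Moreover, $\beta$ is an isomorphism over the locus in $U^{k+1}$ where no three coordinates coincide. We apply Theorem \ref{thm: key}, treating every component of $D_*$ and $D_!$ as a separate antichain divisor. It shows that the target of the pullback
\[
\alpha\colon V\longrightarrow H^k(T\setminus D_*,D_!)
\]
occurs over some $\Mb_{0,n}$. We claim that $\ker\alpha\subset\ker\varrho$. Then $\cC_k$ is a quotient of the image of $\alpha$, and we are done.

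For the claim it suffices to lift each class $[\sigma_\gamma]$ to $H_k(T\setminus D_*,D_!)$. After a homotopy, the loop $\gamma\colon S^1\to U$ has no triple points. Then $\sigma_\gamma$ maps the interior of $\Delta^k$ to the locus over which $\beta$ is an isomorphism, so it lifts to $X$ on this interior. The interior is contractible, so the map lifts further to a map $\tilde\sigma$ into the compact subbundle $T_c\subset T$ of unit vectors for some metrics.

The image of $\tilde\sigma$ lies in the preimage in $T_c$ of $\gamma(S^1)^{k+1}$. This is a compact subset of $T\setminus D_*$. As $s$ tends to $\del\Delta^k$, every limit point of $\tilde\sigma(s)$ lies over $\Lambda$, hence in $D_!$. Therefore $\tilde\sigma$ extends to a continuous map
\[
\Delta^k/\del\Delta^k\longrightarrow(T\setminus D_*)/(D_!\setminus D_*),
\]
which lifts $\sigma_\gamma\colon\Delta^k/\del\Delta^k\to U^{k+1}/\Lambda$. Pairs of varieties can be triangulated, so the reduced homology of these quotients is the relative homology. This gives the required lift.
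\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Let $P$ be a torus bundle over $\Mb_{0,n}$. The base is smooth and projective over $\Z$, and its line bundles are given by boundary divisors. So $P$ has a model over $\Z$. Its compactification by $\PP^1$-bundles is smooth and projective over $\Z$, with a relative normal crossing divisor as boundary. Hence the $\ell$-adic cohomology of $P$ is unramified at all $p\neq\ell$. The motive of $\Mb_{0,n}$ is a sum of Tate motives, by the iterated blow-up description in \cite{Keel}. By the Gysin triangles, the motive of $P$ lies in the triangulated category generated by Tate motives. Thus $H^k(P)$ is the realization of an object of $\MT(\Q)$. By (1) in Section \ref{sec: MT}, this object lies in $\MT(\Z)$, and everything that occurs over $\Mb_{0,n}$ comes from $\MT(\Z)$.

Conversely, let $\mathcal P$ be the class of mixed Hodge structures that occur over some $\Mb_{0,n}$. It is closed under subquotients and Tate twists. It is also closed under direct sums and tensor products. This follows from the K\"unneth formula and Lemma \ref{lem: domination}, applied to the surjection
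\[
\Mb_{0,n+n'-3}\longrightarrow\Mb_{0,n}\times\Mb_{0,n'}
\]
given by two forgetful maps that have three marked points in common. Finally, $\mathcal P$ is closed under duals. Indeed, if $V\in\mathcal P$ has rank $r$, then $\det V$ is a Tate object and $V^\vee\cong\Lambda^{r-1}V\otimes(\det V)^{-1}$. By Proposition \ref{prop: class functions} and Lemma \ref{lem: generate}, the class $\mathcal P$ contains the realization of every object of $\MT(\Z)$.

The last assertion of the theorem follows from Lemmas \ref{lem: transfer}, \ref{lem: genera} and \ref{lem: domination}.
\end{proof}

\subsection{Relation to homotopy groups}\label{sec: homotopy groups}

In \cite{CCM} and in the last section of \cite{PSZ25}, the obstruction is an extension of mixed Hodge structures on a homotopy group. None of the extensions in Theorem \ref{thm B} can be seen in this way.

Indeed, by \cite{Mor} the minimal model of $\Mb_{0,n}$ carries a mixed Hodge structure. Its associated graded is the weight-graded minimal model of the cohomology ring, with $H^{2k}$ placed in weight $2k$. This ring is generated in degree two and is Koszul \cite{Dot}. Its minimal model is therefore the Chevalley-Eilenberg algebra of the Koszul dual Lie algebra, in which the generators of degree $k+1$ have type $(k,k)$. Hence $\pi_{k+1}(\Mb_{0,n})\otimes\Q$ is a sum of copies of $\Q(k)$.

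Together with Theorem \ref{thm A}, this shows that a simply connected projective manifold can fail to be strongly formal even though all of its homotopy groups carry pure Hodge structures.

\section{Proof of Theorem \ref{thm C}}

For a variety or classifying stack $Z$ over $\Q$, let $\widehat Z$ be the $\ell$-completed \'etale homotopy type of $Z_{\overline\Q}$. It carries a Galois action that is functorial in $Z$. By the comparison theorem \cite{AM}, \cite{Fri}, it is the $\ell$-completion of the homotopy type of $Z(\C)$.

Let $\sigma$ be as in the theorem. It acts trivially on $H^2(\Mb_{0,4};\Z_\ell)=\Z_\ell(-1)$, so it lies in the kernel of the $\ell$-adic cyclotomic character.

Let $P$ be a torus bundle of rank $m$ over $Y=\Mb_{0,n}$, with its model over $\Q$. Since $Y$ and $B\Gm^m$ are simply connected and of finite type, completion yields a Galois equivariant fibre sequence
\[
\widehat P\longrightarrow\widehat Y\longrightarrow B=K(\Z_\ell(1)^m,2),
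\]
see \cite{BK}. The space of pointed self-maps of $B$ is homotopy discrete, and $\sigma$ acts trivially on $\pi_2(B)$. So $\sigma$ defines a self-map of $\widehat Y$ over $B$, and this induces its action on the fibre $\widehat P$.

The space of self-maps of $\widehat Y$ over $B$ is the homotopy fibre of $\operatorname{Map}(\widehat Y,\widehat Y)\to\operatorname{Map}(\widehat Y,B)$. Since
\[
\pi_1\operatorname{Map}(\widehat Y,B)=H^1(Y;\Z_\ell^m)=0,
\]
a self-map over $B$ that is homotopic to the identity is also homotopic to it over $B$. Hence $\sigma$ acts trivially on $\widehat P$ up to homotopy. In particular, it acts trivially on $H^*_{\text{\'et}}(P_{\overline\Q};\Q_\ell)$.

By Theorem \ref{thm B} and (1) in Section \ref{sec: MT}, every object of $\MT(\Z)$ is a subquotient of a sum of Tate twists of motives $H^k(P)$. So $\sigma$ acts trivially on the $\ell$-adic realization of every object of $\MT(\Z)$. By (3), it then acts trivially on the $\Q_\ell$-prounipotent completion of $\pi_1(U_{\overline\Q},\overrightarrow{01})$. The pro-$\ell$ fundamental group of $U_{\overline\Q}$ is a free pro-$\ell$ group, and so it embeds equivariantly in this completion. This proves the theorem.\qed

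\end{document}
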